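\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\aug}[1]{\mathrm{I}(#1)}
\newcommand{\ZZ}{\mathrm{Z}}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\NAb}{NAb}
\DeclareMathOperator{\Br}{Br}

\title[Abelian direct factors: a short proof]{A short proof of the abelian
direct factor reduction for the modular isomorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

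\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic $p$ and $G$ a finite $p$-group. The
algebra $kG$ determines the maximal abelian direct factor of $G$ and the group
algebra of its complement. This is due to Garc\'ia-Lucas for $k=\F_p$, and was
extended to all $k$ by Sakurai. We give a short elementary proof, valid over
every field of characteristic $p$, which obtains both conclusions from a single
statement about cyclic factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ and $H$ be finite $p$-groups and let $k$ be a field of characteristic
$p$. The \emph{modular isomorphism problem} is to decide whether $kG\cong kH$
forces $G\cong H$. It does for abelian groups \cite{Des56} and for many other
classes, surveyed in \cite{Mar22}, but there are counterexamples for $p=2$
\cite{GMR22}.

Margolis, Sakurai and Stanojkovski \cite[Theorem~4.1]{MSS23} proved that
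elementary abelian direct factors may be removed from both groups, and
Garc\'ia-Lucas \cite{GL24} did the same for arbitrary abelian direct factors.
To state his result, write $G=\Ab(G)\times\NAb(G)$ with $\Ab(G)$ an abelian
direct factor of maximal order. Both factors are unique up to isomorphism.

\begin{maintheorem}\label{main}
Let $k$ be any field of characteristic $p$, and let $G$ and $H$ be finite
$p$-groups. Then
\[
kG\cong kH\quad\Longleftrightarrow\quad
k(\NAb(G))\cong k(\NAb(H))\ \text{ and }\ \Ab(G)\cong\Ab(H).
\]
\end{maintheorem}

For $k=\F_p$ this is \cite[Theorem~A]{GL24}. The proof there has three parts.
It constructs relative augmentation ideals that are preserved by algebra
isomorphisms. It then recovers the homocyclic components of $\Ab(G)$ from
these ideals, using Jennings series and Burnside bases; this gives
$\Ab(G)\cong\Ab(H)$ over any field \cite[Proposition~C]{GL24}. Finally it
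cancels those components by studying power maps on the radical layers of
$\F_pG$. Recently Sakurai \cite[Corollary~B]{Sak26} proved a cancellation law
for tensor products of finite-dimensional split local algebras, and deduced
Theorem~\ref{main} for all $k$ \cite[Theorem~C]{Sak26}, answering
\cite[Question~D]{GL24}. His argument replaces the third part. It still needs
the first two, since one must know that $\Ab(G)\cong\Ab(H)$ before cancelling.

The purpose of this note is to give a proof that needs none of the three parts
and no general cancellation law. Theorem~\ref{main} follows by an immediate
induction from the next statement, which we prove from first principles.

\begin{mainproposition}\label{cyclic}
Let $k$ be a field of characteristic $p$, let $H$ be a finite $p$-group and
let $q>1$ be a power of $p$. If $kH\cong kC_q\otimes S$ for some $k$-algebra
$S$, then $H=\GEN{w}\times L$, where $w$ has order $q$ and $kL\cong S$.
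\end{mainproposition}

The idea is to evaluate the projection $\pi\colon kH\to kC_q$ on the group $H$
itself. The image is an abelian group of exponent dividing $q$, so in it every
element of order $q$ generates a direct factor. A comparison of coefficients
gives a central $w\in H$ with $w^q=1$ such that $\pi(w)-1$ generates the
radical of $kC_q$. This one property of $w$ yields both the complement $L$ and
the isomorphism $S\cong kL$.

The closest earlier argument is that of Garc\'ia-Lucas, del R\'io and Sakurai
\cite{GRS26}, who proved Proposition~\ref{cyclic} for $k=\F_p$, with any
commutative algebra in place of $kC_q$. They too use the projection onto the
commutative factor and remove one cyclic group at a time, but they obtain the
splitting of the group and the cancellation from
\cite[Lemmas~4.3, 4.9 and~4.11]{GL24}. In the preprint version they ask whether
their theorem holds over other fields. Proposition~\ref{cyclic}, together with
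a theorem of Carlson and Kov\'acs, shows that it does.

\begin{maincorollary}\label{tensor}
Let $k$ be a field of characteristic $p$ and $H$ a finite $p$-group. If
$kH\cong B\otimes S$ with $B$ commutative, then $H=A\times L$ with $kA\cong B$
and $kL\cong S$.
\end{maincorollary}

Section~\ref{prelim} lists the textbook facts that we use.
Section~\ref{central} contains the lemma that produces $w$, and
Section~\ref{proofs} the proofs of the three statements above.

\section{Notation and preliminaries}\label{prelim}

From now on $k$ is a field of characteristic $p$, all groups are finite
$p$-groups, and $q>1$ is a power of $p$. Tensor products and algebra
homomorphisms are over $k$. We write $C_q$ for the cyclic group of order $q$,
$\ZZ(H)$ for the center of $H$, and $\aug{H}$ for the augmentation ideal of
$kH$. The coefficient of $h\in H$ in $u\in kH$ is denoted by $u_h$. Thus $u$ is
central if and only if $h\mapsto u_h$ is a class function.

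Besides the isomorphisms $k(G_1\times G_2)\cong kG_1\otimes kG_2$ and
$kH/(w-1)kH\cong k(H/\GEN{w})$ for $w\in\ZZ(H)$, the proof of
Theorem~\ref{main} uses only the following facts (see \cite{Pas77} for the
first and \cite{Rob96} for the others).
\begin{enumerate}
\item[(F1)] The ideal $\aug{H}$ is nilpotent.
\item[(F2)] In a finite abelian $p$-group, an element of maximal order
generates a direct factor.
\item[(F3)] (Krull--Remak--Schmidt.) The indecomposable direct factors of a
finite group are unique up to isomorphism and order. Hence $\Ab(G)$ is
isomorphic to the product of the cyclic ones and $\NAb(G)$ to the product of
the rest. In particular,
\[
\Ab(C_q\times K)\cong C_q\times\Ab(K)\quad\text{and}\quad
\NAb(C_q\times K)\cong\NAb(K).
\]
\end{enumerate}

\section{A lemma on central units}\label{central}

The computation in this section is classical. It combines the Brauer
homomorphism with the $q$-th power map of a commutative group algebra, as in
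\cite[Section~III.6]{Seh78}, \cite[Lemma~6.10]{San85} and
\cite[Lemmas~2.2 and~2.3]{MSS23}. We phrase it in terms of homomorphisms to the
additive group of $k$, and include the proof.

\begin{lemma}\label{lemma}
Let $z$ be a central element of $kH$ with $z^q=1$, and let
$\delta\colon H\to(k,+)$ be a group homomorphism with
$\sum_{h\in H}z_h\delta(h)\neq0$. Then there is $w\in\ZZ(H)$ with $w^q=1$ and
$\delta(w)\ne0$.
\end{lemma}

\begin{proof}
Put $Z=\ZZ(H)$. Every non-central conjugacy class has size divisible by $p$, so
\begin{equation}\label{class}
\sum_{h\in H}f(h)=\sum_{h\in Z}f(h)
\qquad\text{for every class function } f\colon H\to k.
\end{equation}
For central $u\in kH$ put $\Br(u)=\sum_{h\in Z}u_hh$. If $u$ and $v$ are
central and $c\in Z$, then \eqref{class} applies to $f(h)=u_hv_{h^{-1}c}$ and
shows that $c$ has the same coefficient in $uv$ and in $\Br(u)\Br(v)$. Thus
$\Br(uv)=\Br(u)\Br(v)$. Writing $Z_c=\{h\in Z: h^q=c\}$, we obtain
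\[
1=\Br(z^q)=\Br(z)^q=\sum_{h\in Z}(z_h)^qh^q
 =\sum_{c\in Z}\Big(\sum_{h\in Z_c}z_h\Big)^{q}c .
\]
Therefore $\sum_{h\in Z_c}z_h=0$ whenever $c\neq1$.

Suppose that $\delta$ vanishes on the subgroup $Z_1$. Each non-empty $Z_c$ is a
coset of $Z_1$, so $\delta$ is constant on it. Hence
$\sum_{h\in Z_c}z_h\delta(h)=0$ for every $c\in Z$, including $c=1$. Adding
these equalities and applying \eqref{class} to $f(h)=z_h\delta(h)$ gives
$\sum_{h\in H}z_h\delta(h)=0$, contrary to the hypothesis.
\end{proof}

\section{Abelian direct factors}\label{proofs}

\subsection{Proof of Proposition~\ref{cyclic}}
We identify $kH$ with $C\otimes S$, where $C=k\GEN{z}$ and $z$ is a central
unit of order $q$. With $x=z-1$, the algebra $C$ has basis
$1,x,\dots,x^{q-1}$, and $x^q=0$. By (F1), $J=S\cap\aug{H}$ is a nilpotent
ideal of $S$, and $S=k\oplus J$. Let
\[
\pi\colon kH\to C
\]
be the algebra homomorphism that is the identity on $C$ and has kernel
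$C\otimes J=J\,kH$.

\medskip\noindent\emph{Step 1: the element $w$.}
For $h\in H$ the element $\pi(h)-1$ is nilpotent, so it lies in $xC$. Hence
$\pi(h)^q=1$, and
\[
\pi(h)\equiv1+\delta(h)x \pmod{x^2C}
\]
defines a group homomorphism $\delta\colon H\to(k,+)$. Comparing the
coefficients of $x$ in $1+x=\pi(z)=\sum_hz_h\pi(h)$ gives
$\sum_hz_h\delta(h)=1$. By Lemma~\ref{lemma} there is $w\in\ZZ(H)$ with $w^q=1$
and $\delta(w)\neq0$. The latter condition means that
\begin{equation}\label{unit}
\pi(w)=1+xu\qquad\text{for some unit } u \text{ of } C.
\end{equation}

\medskip\noindent\emph{Step 2: the complement $L$.}
By \eqref{unit}, $\pi(w)^{q/p}=1+x^{q/p}u^{q/p}\neq1$, so both $\pi(w)$ and $w$
have order $q$. Since $\pi(H)$ is a finite abelian group of exponent $q$, (F2)
gives $\pi(H)=\GEN{\pi(w)}\times D$ for some subgroup $D$. Let
$L=\{h\in H:\pi(h)\in D\}$. Then $H=\GEN{w}L$, and $\GEN{w}\cap L=1$ because
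$\pi$ is injective on $\GEN{w}$. As $w$ is central, $H=\GEN{w}\times L$.

\medskip\noindent\emph{Step 3: the isomorphism $S\cong kL$.}
Let $M=kH/(w-1)kH\cong kL$, and let $\rho\colon S\to M$ be the restriction of
the quotient map. By \eqref{unit}, $\pi$ maps $k+(w-1)kH$ onto $k+xC=C$, so
\[
kH=k+(w-1)kH+J\,kH .
\]
Thus $M=\rho(S)+\rho(J)M$, and repeated substitution gives
$M=\rho(S)+\rho(J)^nM$ for all $n\ge1$. As $J$ is nilpotent, $\rho$ is
surjective. Since $\dim S=|H|/q=\dim M$, it is an isomorphism. \qed

\subsection{Proof of Theorem~\ref{main}}
The implication from right to left holds because
$kG\cong k(\Ab(G))\otimes k(\NAb(G))$, and likewise for $H$.

For the other implication, suppose that $kG\cong kH$ and use induction on
$|G|=|H|$. If $\Ab(G)$ and $\Ab(H)$ are both trivial, there is nothing to
prove. Otherwise we may assume by symmetry that $G\cong C_q\times K$ for some
$q>1$ and some group $K$. Then $kH\cong kC_q\otimes kK$, so
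Proposition~\ref{cyclic} gives $H\cong C_q\times L$ with $kL\cong kK$. By
induction $\Ab(K)\cong\Ab(L)$ and $k(\NAb(K))\cong k(\NAb(L))$, and (F3)
completes the proof. \qed

\subsection{Proof of Corollary~\ref{tensor}}
Here we use one further result \cite[Theorem~2.2]{CK95}: every tensor factor of
the group algebra over $k$ of a finite abelian $p$-group is isomorphic to the
group algebra of a direct factor of that group. As in \cite{GRS26}, we pass to
the largest commutative quotients in $kH\cong B\otimes S$ and get
$k(H/H')\cong B\otimes(S/[S,S]S)$. Hence
\[
B\cong kC_{q_1}\otimes\dots\otimes kC_{q_r}
\]
for some powers $q_1,\dots,q_r>1$ of $p$. Applying Proposition~\ref{cyclic}
$r$ times gives $H\cong C_{q_1}\times\dots\times C_{q_r}\times L$ with
$kL\cong S$. \qed

\begin{remarks}
(1) Step~3 is Nakayama's lemma followed by a dimension count. Arguments of this
type appear in \cite[Lemma~4.5]{MSS23}, \cite[Lemma~4.9]{GL24} and
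\cite{Sak26}. The saving comes from Steps~1 and~2: the complement is pulled
back from $\pi(H)$, so there is no need to characterize the abelian direct
factors of $H$ by invariants of $kH$.

(2) The prime field enters \cite{GL24} and \cite{GRS26} through the isomorphism
$H/\Phi(H)\cong\aug{H}/\aug{H}^2$, where $\Phi(H)$ is the Frattini subgroup. It
is used to represent prescribed classes modulo $\aug{H}^2$ by group elements.
We need only one non-zero value $\delta(w)$, which is why the field plays no
role.

(3) Corollary~\ref{tensor} can also be obtained by combining the cancellation
law of \cite{Sak26} with the part of \cite{GRS26} that holds over every field.
That law covers non-commutative factors as well, and it is not reproved here.
\end{remarks}

\begin{thebibliography}{GMR22}

\bibitem[CK95]{CK95}
J.~F. Carlson and L.~G. Kov\'acs, \emph{Tensor factorizations of group algebras
and modules}, J. Algebra \textbf{175} (1995), 385--407.

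\bibitem[Des56]{Des56}
W.~E. Deskins, \emph{Finite Abelian groups with isomorphic group algebras},
Duke Math. J. \textbf{23} (1956), 35--40.

\bibitem[GL24]{GL24}
D.~Garc\'ia-Lucas, \emph{The modular isomorphism problem and abelian direct
factors}, Mediterr. J. Math. \textbf{21} (2024), Paper No.~18;
arXiv:2209.15128.

\bibitem[GMR22]{GMR22}
D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, \emph{Non-isomorphic
$2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math.
\textbf{783} (2022), 269--274.

\bibitem[GRS26]{GRS26}
D.~Garc\'ia-Lucas, \'A.~del R\'io and T.~Sakurai, \emph{On commutative tensor
factors of group algebras}, Algebr. Represent. Theory \textbf{29} (2026),
153--160; arXiv:2408.09036.

\bibitem[Mar22]{Mar22}
L.~Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber.
Dtsch. Math.-Ver. \textbf{124} (2022), 157--196.

\bibitem[MSS23]{MSS23}
L.~Margolis, T.~Sakurai and M.~Stanojkovski, \emph{Abelian invariants and a
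reduction theorem for the modular isomorphism problem}, J. Algebra
\textbf{636} (2023), 533--559; arXiv:2110.10025.

\bibitem[Pas77]{Pas77}
D.~S. Passman, \emph{The algebraic structure of group rings},
Wiley-Interscience, New York, 1977.

\bibitem[Rob96]{Rob96}
D.~J.~S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Graduate
Texts in Mathematics, vol.~80, Springer, New York, 1996.

\bibitem[Sak26]{Sak26}
T.~Sakurai, \emph{Tensor factorization of local algebras}, preprint (2026),
arXiv:2609.38323.

\bibitem[San85]{San85}
R.~Sandling, \emph{The isomorphism problem for group rings: a survey}, Orders
and their applications (Oberwolfach, 1984), Lecture Notes in Math., vol.~1142,
Springer, Berlin, 1985, pp.~256--288.

\bibitem[Seh78]{Seh78}
S.~K. Sehgal, \emph{Topics in group rings}, Marcel Dekker, New York, 1978.

\end{thebibliography}

\end{document}
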